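\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}


\begin{document}

\title[Linearly many copies of a pattern]{Permutations with up to linearly many copies of a pattern, and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give a permutation the weight $t^r$ if it contains $r$ copies of a pattern $q$. We prove that if $q=\sigma\oplus 1\oplus\tau$ with $\sigma$ and $\tau$ nonempty, then for all small $t>0$ the total weight of the permutations of length $n$ has exactly the same exponential growth rate as the number of those that avoid $q$. So these patterns, which include the increasing patterns of length at least three, have a phase transition. We show that, up to reversal, no other decomposable or simple pattern has this property. For almost all of the other decomposable patterns, and for $1324$, we prove that allowing $r$ copies multiplies the count by $(\Theta(n/r))^r$, uniformly for $r$ up to a constant times $n$.
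\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{copy} of a pattern $q$ of length $k\ge2$ in a permutation $p$ is a subsequence of $p$ whose entries are in the same relative order as those of $q$. We write $N(p)$ for the number of copies, and $p$ \emph{avoids} $q$ if $N(p)=0$. Let $S_n(q,r)$ count the permutations of length $n$ with exactly $r$ copies, and let $S_n(q)=S_n(q,0)$. The \emph{Stanley--Wilf limit} $L=L(q)=\lim S_n(q)^{1/n}$ exists and is finite \cite{arratia,mt}.

The \emph{direct sum} $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ places it below and to the right. A pattern is \emph{decomposable} if it is a direct or skew sum of two nonempty patterns. Every pattern is uniquely a direct sum of \emph{blocks} that are not direct sums themselves. A pattern of length $k\ge4$ is \emph{simple} if no $j$ consecutive positions carry consecutive values, for $1<j<k$. We say that $q$ \emph{has a pivot} if $q=\sigma\oplus1\oplus\tau$ or $q=\sigma\ominus1\ominus\tau$ with $\sigma$ and $\tau$ nonempty. For instance, $321$ and $1243$ have a pivot, while $132$ and $1324$ do not.

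Most of what is known about $S_n(q,r)$ concerns fixed $r$. In that case the growth rate is still $L$ \cite{mrr}. B\'ona and Burstein \cite{bb} proved that $S_n(q,1)=O(S_n(q))$ when $q=321\ominus\rho$, and Waite \cite{waite1} extended this to each fixed $r$. For other patterns, Conway and Guttmann \cite{cg} found numerically that each copy contributes a factor of order $n$. Waite \cite{waite2} obtained $S_n(q,r)=\Theta(n^rS_n(q))$ for fixed $r$ when $q$ has no pivot and is \emph{separable}, that is, built from single entries by direct and skew sums. For growing $r$, Fishelson and Gunby \cite{fg} estimated the number of permutations with at most $r$ copies up to a factor $e^{O(n)}$. This is too coarse to distinguish $r=\varepsilon n$ from $r=0$.

In this paper, we prove bounds that are uniform in $r$. Unless we say otherwise, constants depend only on $q$. Our main result is the following.

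\begin{theorem}\label{thm:main}
If $q$ has a pivot, then there is a constant $C$ so that
\[S_n(q,r)\le C^rL(q)^n\qquad\text{for all $n$ and $r$.}\]
\end{theorem}

Nothing needs to be known about $\sigma$, $\tau$ or the value of $L$. To see what the theorem means, replace the ban on copies by a penalty, as in the weak avoidance of \cite{mrr}. For $0\le t<1$, set
\[Z_n(t)=\sum_{r\ge0}S_n(q,r)t^r,\qquad \Lambda(t)=\lim_{n\to\infty}Z_n(t)^{1/n},\qquad t_c=\sup\{t:\Lambda(t)=L\}.\]
One might expect that $t_c=0$ for every pattern. Indeed, there are about $(e/\varepsilon)^{\varepsilon n}$ ways to choose places for $\varepsilon n$ copies, and for small $\varepsilon$ this outweighs any fixed penalty. Theorem \ref{thm:main} shows that this fails when there is a pivot.

\begin{theorem}\label{thm:phase}
Let $q$ be decomposable or simple. Then $t_c>0$ if and only if $q$ has a pivot. In that case $t_c<1$, and $\Lambda(t)$ equals $L$ on $[0,t_c]$ and exceeds $L$ on $(t_c,1)$. In particular, $\Lambda$ is not analytic at $t_c$.
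\end{theorem}

When there is no pivot, we can usually say much more.

\begin{theorem}\label{thm:poisson}
Let $q$ have at least two blocks and no pivot, and let its first or last block be decreasing, possibly of length one. Then there are constants $c,C>0$ so that
\[\left(\frac{cn}{r}\right)^r\le\frac{S_n(q,r)}{S_n(q)}\le\left(\frac{Cn}{r}\right)^r\qquad\text{for all }1\le r\le n/k.\]
Moreover, $\Lambda(t)=L+\Theta(t)$ as $t\to0$.
\end{theorem}

Up to reversal, Theorem \ref{thm:poisson} applies to almost all decomposable patterns of length $k$ as $k\to\infty$, since almost all of them consist of a single entry and one other block. The lower bound comes from a construction of Waite \cite{waite2}. The upper bound goes beyond \cite{waite2} in that $q$ need not be separable and $r$ need not be fixed.

The proof of Theorem \ref{thm:main} takes up Sections \ref{sec:words}--\ref{sec:general}. An avoider of $\sigma\oplus1\oplus\tau$ is a merge of a red and a blue permutation, subject to one-sided constraints on the shuffle. We show that copies can be recorded at places where these constraints are nearly tight, and that such places are scarce. The mechanism resembles the wetting transition of a random walk above a wall \cite{fisher}, except that our wall has an arbitrary shape. Section \ref{sec:nopivot} treats patterns without a pivot. Section \ref{sec:end} completes the proofs, and extends the nonrationality theorem of \cite{bb} to every pattern with a pivot and every $r$.

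\section{Two bounds for all patterns}\label{sec:all}

We identify a permutation $p$ with the points $(i,p_i)$. Conversely, a finite set of points with distinct first coordinates and distinct second coordinates defines a permutation. The words \emph{southwest} and \emph{northeast} always refer to strict inequalities in both coordinates.

No pattern is both a direct sum and a skew sum, so $N$ is additive under at least one of these operations. Therefore,
\begin{equation}\label{eq:super}
S_n(q,r)S_{n'}(q,r')\le S_{n+n'}(q,r+r')\qquad\text{and}\qquad Z_n(t)Z_{n'}(t)\le Z_{n+n'}(t).
\end{equation}
By Fekete's lemma, $\Lambda(t)$ exists and equals $\sup_nZ_n(t)^{1/n}$. In particular, $S_n(q)\le L^n$.

The first bound uses a greedy coloring, in the spirit of \cite{cjs}.

\begin{lemma}\label{lem:crude}
At most $\binom{n+r}{r}^2L^n$ permutations of length $n$ have $r$ or fewer copies of $q$. Consequently, $L\le\Lambda(t)\le L/(1-\sqrt t)^2$.
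\end{lemma}

\begin{proof}
Going from left to right, color each entry by the least positive integer that does not complete a monochromatic copy. An entry of color $j$ ends at least $j-1$ copies, so the colors add up to at most $n+r$. There are $\binom{n+r}r$ such sequences of colors. The permutation is determined by its colors listed by position, its colors listed by value, and the patterns of the color classes, which avoid $q$. This proves the first claim. The second follows from $\sum_r\binom{n+r}r^2t^r\le(1-\sqrt t)^{-2n-2}$.
\end{proof}

We will often use the following special case.
\begin{equation}\label{eq:small}
\text{For each $s\le r$, at most $(16L)^r$ permutations of length $s$ have $r$ or fewer copies.}
\end{equation}

The second bound follows from a double count like the one used for graphs in \cite{nstw}.

\begin{lemma}\label{lem:ratio}
There is a constant $K\ge1$ so that $S_{n+1}(q)\le KS_n(q)$ for all $n$.
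\end{lemma}

\begin{proof}
By \cite{mt}, there is a constant $c_q$ so that an $m\times m$ zero-one matrix avoiding $q$ has at most $c_qm$ ones. Let $D=\lceil4c_q\rceil$. If $n+1<D$, use $S_{n+1}(q)\le(n+1)S_n(q)$. Otherwise, cut an avoider of length $n+1$ into $D\times D$ boxes. The nonempty boxes form a matrix avoiding $q$, so there are at most $(n+1)/2$ of them. Hence at least $(n+1)/2$ entries $x$ share a box with another entry $y$. The avoider and $x$ are determined by the permutation left after deleting $x$, the entry $y$, and the vector $x-y$. So $\frac{n+1}2S_{n+1}(q)\le4D^2nS_n(q)$.
\end{proof}

\section{Words above an arbitrary wall}\label{sec:words}

Consider an infinite word whose letters are independently red with probability $\gamma\in[1/2,1)$, and blue otherwise. Let $X_j$ be the number of red letters before the $j$th blue letter, with $X_0=0$. The steps $X_j-X_{j-1}$ are independent geometric variables of mean $\mu=\gamma/(1-\gamma)\ge1$. A \emph{wall} is any sequence $o_1,o_2,\ldots$ in $\mathbb Z\cup\{-\infty\}$. Let $\kappa$ be the least $j\ge1$ with $X_j<o_j$, or $\infty$ if there is none.

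\begin{lemma}\label{lem:green}
There is an absolute constant $C_0$ so that for every $\gamma$, every wall, and every integer $g\ge0$,
\[\sum_{j\ge1}\PP(\kappa>j,\ X_j=o_j+g)\le C_0(g+1)^3.\]
\end{lemma}

\begin{proof}
Let $D_0=M(g+1)^3$, where $M$ is a large absolute integer. Put
\[f_D(y)=\PP(X_D=y)=\binom{y+D-1}{y}(1-\gamma)^D\gamma^y.\]
Call $y$ \emph{normal for $D$} if $y\ge\mu D(1-D^{-1/3})$. We need three estimates, in which $D\ge D_0$ and $\eta=D^{-1/3}$.

(a) \emph{If $y$ is normal for $D$, then $f_D(y)\le16f_D(y-g-1)$.} Indeed, for $y-g\le z\le y$ we have $z\ge\mu D(1-2\eta)$, so
\[\frac{f_D(z)}{f_D(z-1)}\le\gamma+(1-\gamma)\frac{\mu D}{z}\le\frac1{1-2\eta}.\]
There are $g+1\le1/\eta$ such factors, and $(1-2\eta)^{-1/\eta}\le16$.

(b) \emph{The probability that $X_D$ is not normal for $D$ is at most $\exp(-D^{1/3}/6)$.} Since $\EE X_1^2\le3\mu^2$, we have $\EE e^{-sX_1}\le\exp(-s\mu+3s^2\mu^2/2)$ for $s\ge0$. Apply Markov's inequality with $s=\eta/(3\mu)$.

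(c) \emph{If $y$ is normal for $2D$, then given $X_{2D}=y$, the probability that $X_D$ is not normal for $D$ is at most $\exp(-D^{1/3}/800)$.} Under this condition, the first $2D-1$ blue letters occupy a uniformly random subset of $y+2D-1$ places. If $X_D$ is not normal, then at least $D$ of them are in the first $(\mu+1)D(1-\gamma\eta)$ places. As $2^{-1/3}<0.8$ and $M$ is large, the proportion of such places is at most
\[\frac{(\mu+1)D(1-\gamma\eta)}{2(\mu+1)D(1-0.8\gamma\eta)-1}\le\frac12-\frac\eta{40}.\]
Hoeffding's inequality \cite{hoeffding} says that in a sample of size $s$ taken without replacement, a proportion exceeds its mean by at least $u$ with probability at most $e^{-2su^2}$. This gives (c).

Now fix $j\ge D_0$ with $o_j$ finite. Consider the increments $Y_D=X_j-X_{j-D}$ at the scales $D=D_0,2D_0,4D_0,\ldots$ not exceeding $j$. By (b), the probability that none is normal for its scale is at most $\exp(-(j/2)^{1/3}/6)$.

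Next, for a given scale $D$, consider the event that $\kappa>j$, that $X_j=o_j+g$, and that $D$ is the least scale with $Y_D$ normal. Condition on the first $j-D$ steps. We may assume that $\kappa>j-D$ and that $y=o_j+g-X_{j-D}$ is normal for $D$. Set $w_{D_0}=1$, and $w_D=\exp(-(D/2)^{1/3}/800)$ for $D>D_0$. By (c), applied to the steps in reverse order, and then by (a), the conditional probability of the event is at most
\[w_Df_D(y)\le16w_Df_D(y-g-1).\]
Here $f_D(y-g-1)$ is the conditional probability that $X_j=o_j-1$, which forces $j-D<\kappa\le j$. Therefore,
\[\PP(\kappa>j,\ X_j=o_j+g)\le e^{-(j/2)^{1/3}/6}+16\sum_Dw_D\,\PP(j-D<\kappa\le j).\]
Sum over $j$, using $\sum_j\PP(j-D<\kappa\le j)\le D$ and $\sum_DDw_D\le D_0+O(1)$. The terms with $j<D_0$ add at most $D_0$.
\end{proof}

Now consider words with $a$ red and $b$ blue letters. Given $E\subseteq[a]\times[b]$, such a word \emph{obeys} $E$ if the $i$th red letter precedes the $j$th blue letter for all $(i,j)\in E$. Let $d(i,j)$ be the length of the factor that starts with the former letter and ends with the latter.

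\begin{lemma}\label{lem:words}
For every $c>0$ there is $\lambda\in(0,1]$, depending only on $c$, so that for all $a$, $b$ and $E$,
\[\sum_{\text{words obeying }E}\ \prod_{(i,j)\in E}\bigl(1+\lambda e^{-c\,d(i,j)}\bigr)\le2(a+b+1)\binom{a+b}a.\]
\end{lemma}

\begin{proof}
Reversing the words and exchanging the colors gives a statement of the same form, so we may assume $a\ge b\ge1$. Take $\gamma=a/(a+b)$. Let $o_j$ be the largest $i$ with $(i,j)\in E$, or $-\infty$ if there is none. Let $W_j=e^{-c(X_j-o_j)}$ if $\kappa>j$, and $W_j=0$ otherwise.

By Lemma \ref{lem:green}, $\EE\sum_jW_j\le G$ for a constant $G=G(c)$. This holds for every wall, so the conditional expectation of $\sum_{j>i}W_j$ given the first $i$ steps is also at most $G$. As in Khas'minskii's lemma \cite{khas}, induction gives $\EE\sum_{j_1<\cdots<j_s}W_{j_1}\cdots W_{j_s}\le G^s$. Hence
\[\EE\prod_j\Bigl(1+\frac{W_j}{2G}\Bigr)\le2.\]

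Suppose that the infinite word begins with one of the words in our sum. Since $d(i,j)\ge X_j-i$, the factors with a given $j$ have product at most $\exp(\lambda W_j/(1-e^{-c}))$. For small $\lambda$, this is at most $1+W_j/(2G)$. Finally, $a$ is a mode of the binomial distribution with parameters $a+b$ and $\gamma$. So each of these beginnings has probability $\gamma^a(1-\gamma)^b\ge1/\bigl((a+b+1)\binom{a+b}a\bigr)$.
\end{proof}

\section{The case of $r=0$}\label{sec:zero}

In this section and the next, $q=\sigma\oplus1\oplus\tau$ with $\sigma$ and $\tau$ nonempty. The other patterns with a pivot are the reverses of these.

Let $p$ avoid $q$. Call an entry \emph{blue} if there is a copy of $\sigma$ southwest of it, and \emph{red} otherwise. The red entries avoid $\sigma\oplus1$, and the blue entries avoid $1\oplus\tau$. For a blue entry $b$, choose a copy of $\sigma$ below $b$ that ends as far to the left as possible. All its entries are red, since a blue one would provide a copy that ends earlier. The \emph{reach} $J(b)$ is the set of consecutive entries of $p$ from the last entry of this copy to $b$, inclusive. We show that short reaches are scarce.

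\begin{proposition}\label{prop:reach}
For every $c>0$ there is $\lambda\in(0,1]$ so that
\[\sum_p\ \prod_{b\text{ blue}}\bigl(1+\lambda e^{-c|J(b)|}\bigr)\le L^ne^{o(n)},\]
where $p$ ranges over the permutations of length $n$ that avoid $q$.
\end{proposition}

\begin{proof}
The \emph{frame} of $p$ consists of its red pattern $R$, its blue pattern $B$, and its colors listed by value. The \emph{word} of $p$ is its colors listed by position. Together they determine $p$. Suppose that the reach of the $j$th blue entry starts at the $o_j$th red entry. The numbers $o_j$ depend only on the frame. The word obeys $E=\{(o_j,j)\}_j$, and the reaches have sizes $d(o_j,j)$.

Let $H=\lceil\sqrt n\rceil$, and cut the positions into at most $H$ segments of length at most $H$. The \emph{profile} of a word lists the number of red letters in each segment. Fix a frame and a profile that occur together in some avoider. They determine which pairs in $E$ lie within one segment. At most $d$ pairs with $d(i,j)=d$ cross any given cut, so all pairs that cross cuts contribute a factor $e^{O(H)}$. Now apply Lemma \ref{lem:words} to each segment. The total weight of the avoiders with this frame and profile is at most $e^{O(H\log H)}$ times the number of \emph{all} words with this profile.

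It remains to count the pairs consisting of a frame and a word whose profile occurs with that frame. Given such a pair, replace $R$ by $R\ominus(H\cdots21)$, and give the $H$ new red entries the lowest values of all. Put $H$ red letters at the \emph{front} of the word. These data define a permutation $p'$ of length $n+H$.

For two words with the same profile, the numbers of red letters before the $j$th blue letter differ by at most $H$. So in $p'$, at least $o_j$ red entries precede the $j$th blue entry. Hence each entry that we colored blue has a red copy of $\sigma$ southwest of it. The red pattern still avoids $\sigma\oplus1$. It follows that no red entry is northeast of a blue entry or of a copy of $\sigma$. Since $B$ avoids $1\oplus\tau$, the permutation $p'$ avoids $q$, and its coloring is the one defined at the start of this section. So $p'$ determines the pair, and there are at most $S_{n+H}(q)\le L^{n+H}$ pairs.
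\end{proof}

\section{The case of general $r$}\label{sec:general}

Let $p$ have length $n$ and exactly $r\ge1$ copies of $q=\sigma\oplus1\oplus\tau$. We will destroy the copies by sliding some entries to the right, so that their old positions lie within their new reaches. To pay for long reaches, we will insert small gadgets in many different ways, as in Kesten's pattern theorem \cite{kesten}.

\subsection{Defects and their arms}
Let $\Sigma$ be the set of points of the plane that have a copy of $\sigma$ in $p$ to their southwest. Let $T$ be the set of points that have a copy of $\tau$ to their northeast. For real $u$, let $h^-(u)$ be the least height of the top of a copy of $\sigma$ strictly to the left of $u$, or $\infty$ if there is no such copy. Let $h^+(u)$ be the greatest height of the bottom of a copy of $\tau$ strictly to the right of $u$, or $-\infty$. Both functions are nonincreasing, and
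\[\Sigma=\{(u,v):v>h^-(u)\},\qquad T=\{(u,v):v<h^+(u)\}.\]

A \emph{defect} is an entry of $p$ in $\Sigma\cap T$. There are at most $r$ defects. A copy of $\sigma$ attaining $h^-(u)$ has no entry in $\Sigma$, since such an entry would provide a lower copy. Similarly, a copy of $\tau$ attaining $h^+(u)$ has no entry in $T$. So these copies contain no defects, and the height of a defect is never a value of $h^-$ or $h^+$.

For a defect $x=(x_1,x_2)$, there are integers $x^-<x_1<x^+$ so that
\[h^-(u)<x_2\iff u>x^-,\qquad h^+(u)>x_2\iff u<x^+.\]
We call $(x^-,x_1)$ the \emph{left arm} of $x$, and $(x_1,x^+)$ its \emph{right arm}. Distinct values of $h^-$ on the left arm come from distinct copies of $\sigma$ southwest of $x$. Each extends to a copy of $q$ in which $x$ separates $\sigma$ from $\tau$. The same holds on the right, so
\begin{equation}\label{eq:values}
\text{$h^-$ takes at most $r$ values on all left arms together, and so does $h^+$ on all right arms.}
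\end{equation}
A \emph{gap} is an interval $(i,i+1)$ with $1\le i<n$. Let $U$ be the set of gaps contained in some arm.

\subsection{The map}
For each $A\subseteq U$, we build a permutation $p^*$. Let $\delta=1/(3n)$.
\begin{itemize}
\item Replace each defect $x$ by the \emph{marker} $x^*=(x^++\delta(n+1-x_2),\,x_2)$.
\item For each gap $(i,i+1)\in A$ that lies in a left arm, put a \emph{lower gadget} in a tiny box around $z=(i+\frac12,\ h^-(i+\frac12)-\delta i)$. Its pattern is as follows. Let $\sigma_1,\ldots,\sigma_e$ be the blocks of $\sigma$, and let $j\ge0$ be maximal so that the entries of $p$ southwest of $z$ contain $\sigma_1\oplus\cdots\oplus\sigma_j$. As $z\notin\Sigma$, we have $j<e$. The gadget is a copy of $\sigma_{j+1}\oplus\cdots\oplus\sigma_e$.
\item For each other gap $(i,i+1)\in A$, put an \emph{upper gadget} in a tiny box around $z=(i+\frac12,\ h^+(i+\frac12)+\delta(n-i))$. Symmetrically, it consists of the initial blocks of $\tau$ that are missing northeast of $z$.
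\end{itemize}
Each gadget has at most $k$ points, with consecutive positions and values. The entries of $p$ southwest of a lower gadget are not defects. They contain $\sigma$ together with the whole gadget, but not together with a proper subset of it, by the maximality of $j$. Upper gadgets have the symmetric property. We call markers and gadget points \emph{new}, and the other points of $p^*$ \emph{old}.

\begin{example}
Let $q=123$ and $p=2314$. The only defect is $x=(2,3)$, with arms $(1,2)$ and $(2,4)$. If $A$ is empty, then $p^*=2143$. If $A=\{(1,2),(3,4)\}$, then $p^*=321654$. Here the entries $2$ and $6$ are gadgets, and $4$ is the marker.
\end{example}

\begin{lemma}\label{lem:avoid}
The permutation $p^*$ avoids $q$. Each marker $x^*$ is blue in $p^*$, and its reach starts at the old entry in position $x^-$.
\end{lemma}

\begin{proof}
Lower gadgets lie in $T\setminus\Sigma$, and their boxes form a decreasing sequence. Upper gadgets and markers lie in $\Sigma\setminus T$. Their boxes and the markers together also form a decreasing sequence, because $h^+>x_2$ to the left of $x^+$, and $h^+\le x_2-1$ to the right of $x^+$.

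So no new point outside a given lower gadget is southwest of it. By the choice of the gadget, none of its points has a copy of $\sigma$ to its southwest in $p^*$. Likewise, no point of an upper gadget, and no marker, has a copy of $\tau$ to its northeast.

Let $y=(y_1,y_2)\notin\Sigma$ be old. A new point southwest of $y$ is outside $\Sigma$, so it belongs to a lower gadget, say the one at first coordinate $u$. Then $y_2\ge h^-(u)$. The entry of height $h^-(u)$ is to the left of $u$, so the inequality is strict and $y\in\Sigma$, a contradiction. Hence $y$ has no copy of $\sigma$ to its southwest in $p^*$.

Symmetrically, no gadget point is northeast of an old point $y\notin T$. If a marker $x^*$ were, then $y_1\le x^+$ and $y_2<x_2$. The entry in position $x^+$ is higher than $x$, so $y_1<x^+$ and $y\in T$, a contradiction. Hence $y$ has no copy of $\tau$ to its northeast in $p^*$. Every old point is outside $\Sigma$ or outside $T$, so $p^*$ avoids $q$.

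A copy of $\sigma$ attaining $h^-(x^-+\frac12)$ survives in $p^*$, lies below $x^*$, and ends in position $x^-$. A copy below $x^*$ that ends earlier would use a new point $(u,v)$ with $u<x^-$ and $v<x_2\le h^-(u)-1$. But every new point $(u,v)$ satisfies $v>h^-(u)-1$.
\end{proof}

Let $V$ be the union of the reaches of the markers. It consists of markers, gadget points, and old entries at the ends of gaps in $U$. Therefore,
\begin{equation}\label{eq:V}
|V|\le(k+2)|U|+r.
\end{equation}

\begin{lemma}\label{lem:fiber}
There is a constant $C_1$ so that for each $m$, any given pair $(p^*,V)$ arises from at most $C_1^{r+m}\binom{|V|+r}r^2$ pairs $(p,A)$ with $N(p)=r$ and $|A|=m$.
\end{lemma}

\begin{proof}
First specify the markers, which form a subset of $V$ of size at most $r$. Next, list the points of $p^*$ immediately to the left of the defects. They form a multiset of at most $r$ elements of $V$. Each of these steps has at most $\binom{|V|+r}r$ outcomes. Then specify the pattern of the defects, in at most $(16L)^r$ ways by \eqref{eq:small}. We now know where each defect was relative to $p^*$, and which marker replaced it. To recover $(p,A)$, it remains to identify the gadget points.

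Define $h^-_*$ and $h^+_*$ for $p^*$ as we defined $h^-$ and $h^+$ for $p$. Call a point of $p^*$ a \emph{step} of one of these functions if the function takes different values just to its left and just to its right. By construction, each lower gadget contains a step of $h_*^-$, and each upper gadget contains a step of $h^+_*$.

We have $h^-_*\le h^-$, since the copies attaining $h^-$ survive. If $h^-_*(u)<h^-(u)$, then a copy attaining $h^-_*(u)$ uses a new point to the left of $u$. That point has height greater than $h^-(u)-1$. So $h^-_*(u)$ is not an integer, and must be the height of a gadget point. By \eqref{eq:values}, the monotone function $h^-_*$ takes at most $r+km$ values on the left arms, so it has at most $r+km$ steps there.

Similarly, consider a step of $h^+_*$ that lies horizontally between a defect and its marker, and is not itself a marker. Let $u$ be just to its left. Then $u$ is in a right arm, and all markers to the right of $u$ are below $h^+(u)$. So all new points to the right of $u$ are below $h^+(u)+1$. As before, $h^+_*(u)$ is either $h^+(u)$ or the height of a gadget point, and there are at most $r+km$ such steps.

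Both sets of steps are determined by the data we have specified. Every gadget point is fewer than $k$ positions away from one of these steps. This leaves at most $2^{4k(r+km)}$ choices for the set of gadget points.
\end{proof}

\subsection{The count}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $r=0$ is known, so let $r\ge1$. Set $\theta=1/(2C_1L^k)$, and define $c>0$ by $e^{3c(k+2)}=1+\theta$. By \eqref{eq:V},
\[S_n(q,r)=\sum_p(1+\theta)^{-|U|}\sum_{A\subseteq U}\theta^{|A|}\le e^{3cr}\sum_{(p,A)}\theta^{|A|}e^{-3c|V|}.\]
The identity $\sum_v\binom{v+r}ry^v=(1-y)^{-r-1}$ at $y=e^{-c/2}$ shows that $\binom{v+r}r^2\le e^{cv+O(r)}$. So Lemmas \ref{lem:avoid} and \ref{lem:fiber} give a constant $C_2$ with
\begin{equation}\label{eq:sum}
S_n(q,r)\le C_2^r\sum_{m=0}^n(2L^k)^{-m}\sum_{p^*}\sum_Ve^{-2c|V|}.
\end{equation}
Here $p^*$ ranges over the avoiders of length between $n$ and $n+km$, and $V$ ranges over the unions of at most $r$ reaches in $p^*$.

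Reaches are intervals of positions, so a minimal family of reaches with union $V$ covers no entry more than twice. With $\lambda$ as in Proposition \ref{prop:reach}, and $F$ ranging over sets of blue entries, we get
\[\sum_Ve^{-2c|V|}\le\sum_{|F|\le r}\ \prod_{b\in F}e^{-c|J(b)|}\le\lambda^{-r}\prod_{b\text{ blue}}\bigl(1+\lambda e^{-c|J(b)|}\bigr).\]
Put $C=C_2/\lambda$. Then \eqref{eq:sum} and Proposition \ref{prop:reach} yield
\[S_n(q,r)\le C^re^{o(n)}\sum_{m\ge0}(2L^k)^{-m}(km+1)L^{n+km}=C^rL^ne^{o(n)},\]
where the error term does not depend on $r$. To remove it, note that by \eqref{eq:super},
\[S_n(q,r)^j\le S_{jn}(q,jr)\le C^{jr}L^{jn}e^{o(jn)}.\]
Take $j$th roots and let $j\to\infty$.
\end{proof}

\section{Patterns without a pivot}\label{sec:nopivot}

\subsection{A lower bound}
The following construction is due to Waite \cite[Section 2]{waite2}. We include a proof of the form that we need.

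\begin{proposition}\label{prop:lower}
Let $q$ have blocks $q_1,\ldots,q_m$, where $m\ge2$ and none of $q_2,\ldots,q_{m-1}$ has length one. Then $S_{n+kr}(q,r)\ge\binom{n+r}rS_n(q)$.
\end{proposition}

\begin{proof}
Take a permutation and a vertical line between its entries, or at either end, so that no copy of $q$ has entries on both sides. We will insert $k$ points next to the line so that they form the only new copy. Doing this for any multiset of $r$ of the $n+1$ spaces of an avoider proves the claim, because the inserted points are exactly those that belong to copies.

For $1\le j<m$, choose $z_j$ on the line just below the lowest top of a copy of $q_1\oplus\cdots\oplus q_j$ on the left side. If there is no such copy, put $z_j$ above all entries. We may take $z_1,\ldots,z_{m-1}$ in increasing order of height. There is no copy of $q_1\oplus\cdots\oplus q_j$ southwest of $z_j$, and no copy of $q_{j+1}\oplus\cdots\oplus q_m$ northeast of it. Cut $q$ horizontally just above the smallest entry of each of $q_2,\ldots,q_{m-1}$, getting slices $Q_1,\ldots,Q_{m-1}$. Insert $q$ in a thin strip along the line, with $Q_j$ very close to $z_j$.

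Let $P_1\oplus\cdots\oplus P_m$ be a copy of $q$ that uses an inserted point. Let $Q_a$ and $Q_b$ be the lowest and highest slices that it meets. Let $P_i$ and $P_{i'}$ be its first and last blocks with inserted points. Then $i\le a$ and $i'\ge b+1$, and the blocks strictly between $P_i$ and $P_{i'}$ consist of inserted points.

If a block after $P_i$ meets $Q_a$, then $P_i$ consists of points of $Q_a$ and old points southwest of $z_a$. Since $P_i$ is not a direct sum, $P_i\subseteq Q_a$. Set $a'=a$ in this case, and $a'=a+1$ otherwise. Symmetrically, set $b'=b$ if a block before $P_{i'}$ meets $Q_b$, and $b'=b-1$ otherwise. If $a=b$, then $a'=b'=a$, so we always have $a'\le b'+1$. By these choices,
\[P_{a'}\cup\cdots\cup P_{b'+1}\subseteq Q_{a'}\cup\cdots\cup Q_{b'}.\]
The right side has fewer than $|q_{a'}|+\cdots+|q_{b'+1}|$ points unless $a'=1$ and $b'=m-1$. So the copy is the inserted one.
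\end{proof}

\subsection{An upper bound}
We now prove a matching bound when the first block is decreasing.

\begin{proposition}\label{prop:upper}
Let $q=(d\cdots21)\oplus\tau$, where $d\ge1$ and $\tau$ is any nonempty pattern. There is a constant $C$ so that $S_n(q,r)\le(Cn/r)^rS_n(q)$ for $1\le r\le n$.
\end{proposition}

Call two points of a permutation \emph{adjacent} if they are consecutive in position or in value. This defines a graph of maximum degree at most four.

\begin{lemma}\label{lem:repair}
Let $q$ be as in Proposition \ref{prop:upper}, and let $N(p)=r$. We can delete a set $X$ of at most $r$ entries and add at most $3r$ new points so that the following hold.
\begin{enumerate}
\item The resulting permutation $p'$ avoids $q$.
\item The row and the column of each entry in $X$ are occupied by new points.
\item The new points lie in a set $Y$ of at most $4r$ points of $p'$ that induces a subgraph with at most $r$ components.
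\end{enumerate}
\end{lemma}

\begin{proof}
Define $T$, $h^+$ and $\delta$ as in Section \ref{sec:general}. Every point of $T$ is southwest of a copy of $\tau$ with no entry in $T$. It follows that adding or deleting points inside $T$ does not change $T$.

\emph{The case $d=1$.} Let $X$ be the set of entries in $T$, and define $x^+$ for $x\in X$ as before. The set $T$ is a union of open quadrants, and we call the apexes of the maximal ones \emph{corners}. A corner northeast of an entry $x\in X$ gives a copy of $q$ starting at $x$. So at most $r$ corners are northeast of some entry of $X$. For each such corner $(z_1,z_2)$, add the \emph{anchor} $(z_1-\frac12,\,z_2+\frac\delta2)$. Replace each $x\in X$ by the two points
\[\bigl(x_1,\ h^+(x_1)+\delta(n+1-x_1)\bigr)\qquad\text{and}\qquad\bigl(x^++\delta(n+1-x_2),\ x_2\bigr).\]
The new points form a decreasing sequence just outside $T$, and any entry of $p$ southwest of one of them is in $X$. So no point of $p'$ has a new point to its northeast, and none is in $T$. Hence $p'$ avoids $q$.

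The first point replacing $x$ is joined to an anchor by new points with consecutive values. The second is joined to an anchor by points in consecutive positions, all of them new except for the entry in the column of the corner. Let $Y$ consist of the new points and these at most $r$ old entries.

\emph{The case $d\ge2$.} We split entries one at a time, adapting the decomposition for $321$ in \cite{burstein,bb}. A \emph{chain} is a decreasing sequence of $d$ points whose bounding box has its northeast corner in $T$. As long as we only make changes inside $T$, the permutation avoids $q$ exactly when there are no chains. At the start there are at most $r$ chains.

Let $a$ be the leftmost point that ends a chain. Among the penultimate points of chains ending at $a$, let $b'$ be the leftmost and $b''$ the highest. Replace $a$ by two points of $T$: the point $a'$ in the row of $a$ just to the left of $b'$, and the point $a''$ in the column of $a$ just above $b''$. No chain contains both. We claim that a chain through $a'$ or $a''$ does not end there, and that its part after that point is also the final part of a chain that existed before the step.

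First let $u_1,\ldots,u_i,a',v_1,\ldots,v_j$ be a chain. Fix a chain $c_1,\ldots,c_{d-1},a$ with $c_{d-1}=b'$. If $j\ge1$, then $v_1$ is to the right of $a$, or else the chain $c_1,\ldots,c_{d-1},v_1$ would contradict the choice of $a$. So we may replace $a'$ by $a$, as required.

Suppose that $j=0$. Then $u_1$ is higher than $c_1$, or else the chain $u_1,\ldots,u_{d-1},a$ would contradict the choice of $b'$. Let $s$ be the largest index with $u_s$ higher than $c_s$. If $u_s$ is to the left of $c_s$, then $u_1,\ldots,u_s,c_s,\ldots,c_{d-1}$ is a chain, since $T$ has the same height at $a'$ and at $b'$. This contradicts the choice of $a$. Otherwise $s<d-1$, and the chain $c_1,\ldots,c_s,u_{s+1},\ldots,u_{d-1},a$ contradicts the choice of $b'$.

Next let $u_1,\ldots,u_i,a'',v_1,\ldots,v_j$ be a chain. Now fix a chain $c_1,\ldots,c_{d-1},a$ with $c_{d-1}=b''$. If $j=0$, then replacing $a''$ by $a$ contradicts the choice of $b''$. So $j\ge1$. It suffices to find a decreasing sequence of $i+1$ previously existing points that ends at $b''$ and starts no higher than our chain, since $v_1,\ldots,v_j$ can be appended to it. If $i=0$, take $b''$. Otherwise, let $s\ge1$ be least so that $u_s$ is higher than $c_{j+s}$; the index $i$ has this property. If $u_s$ is to the left of $c_{j+s}$, take $u_1,\ldots,u_s,c_{j+s},\ldots,c_{d-1}$. If not, then $u_s$ is higher than $c_{j+s-1}$, or else the chain $c_1,\ldots,c_{j+s-1},u_s,\ldots,u_i,a$ would contradict the choice of $b''$. By minimality $s=1$, and we take $c_j,\ldots,c_{d-1}$. This proves the claim.

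So each step removes $a$ from the set of points that end chains, and adds nothing to that set. After at most $r$ steps no chain is left, and only entries of $p$ have been deleted. By the claim, the points $b'$ and $b''$ of each step are earlier new points or penultimate points of chains in $p$. They are never deleted, as they do not end chains. In $p'$, only new points lie between $a'$ and $b'$ in position, or between $b''$ and $a''$ in value. So we may let $Y$ consist of the new points and the surviving penultimate points of the chains in $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:ratio}, there are at most $(3r+1)K^{3r}S_n(q)$ possible permutations $p'$. To specify $Y$, choose one point from each component, in at most $(4en/r)^r$ ways. Then explore $Y$ from these points, recording which neighbors of each point belong to $Y$. This has at most $16^{4r}$ outcomes. Next, specify which points of $Y$ are new, which occupy a row of $X$, and which occupy a column of $X$, in at most $8^{4r}$ ways. Finally, specify the pattern of $X$, in at most $(16L)^r$ ways by \eqref{eq:small}. These data determine $p$.
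\end{proof}

\section{The phase transition and nonrationality}\label{sec:end}

Let $\mathcal A(z,t)=\sum_{n\ge0}Z_n(t)z^n$. Its radius of convergence in $z$ is $1/\Lambda(t)$.

\begin{proof}[Proof of Theorem \ref{thm:phase}]
If $q$ has a pivot, then Theorem \ref{thm:main} gives $Z_n(t)\le L^n/(1-Ct)$ for $t<1/C$. So $t_c>0$. Recall that $\Lambda(t)=L$ if and only if $Z_n(t)\le L^n$ for all $n$. This condition defines a closed interval starting at $0$. It fails near $t=1$, because $Z_n(1)=n!$.

Now let $q$ have no pivot. If $q$ is decomposable, then Proposition \ref{prop:lower} applies to $q$ or its reverse. If $q$ is simple, replace any $r$ entries of an avoider by tiny copies of $q$. Any copy of $q$ in the result meets each of these in at most one point or in all of its points, so there are no further copies. Hence $S_{n+(k-1)r}(q,r)\ge\binom nrS_n(q)$. In both cases, for $0\le z\le1$,
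\[\mathcal A(z,t)\ge\sum_{n\ge0}S_n(q)z^n(1+tz^k)^n.\]
The right side must converge for $z<1/\Lambda(t)$, so
\begin{equation}\label{eq:strict}
\Lambda(t)\ge L\bigl(1+t\Lambda(t)^{-k}\bigr).
\end{equation}
Since $\Lambda(t)$ is finite by Lemma \ref{lem:crude}, this gives $\Lambda(t)>L$ for all $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Taking the reverse complement if needed, we may assume that the first block is decreasing. The upper bound is then Proposition \ref{prop:upper}. By Proposition \ref{prop:lower} and Lemma \ref{lem:ratio},
\[S_n(q,r)\ge\binom{n-(k-1)r}{r}S_{n-kr}(q)\ge\Bigl(\frac n{kr}\Bigr)^rK^{-kr}S_n(q).\]
To bound $Z_n(t)$, use Proposition \ref{prop:upper} for $r\le n$ and Lemma \ref{lem:crude} for $r>n$. This gives $Z_n(t)\le L^n\bigl(e^{Ctn}+\sum_{r>n}(16t)^r\bigr)$. So $\Lambda(t)\le Le^{Ct}$ for $t<1/16$, and \eqref{eq:strict} supplies the matching lower bound.
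\end{proof}

The value $t_c$ is also the threshold for copies to appear with positive density. Choose a permutation $p$ of length $n$ with probability $t^{N(p)}/Z_n(t)$. If $t<t_c$, then
\[\PP(N(p)\ge\varepsilon n)\le(t/t_c)^{\varepsilon n}Z_n(t_c)/Z_n(t),\]
which is exponentially small for every $\varepsilon>0$. If $t>t_c$, then Lemma \ref{lem:crude} shows that $\PP(N(p)\le\varepsilon n)$ is exponentially small for some $\varepsilon>0$.

B\'ona and Burstein \cite{bb} proved nonrationality for $q=321\ominus\rho$ and $r=1$ by showing that the generating function is finite at its radius of convergence. For all $r$ at once, this finiteness follows from $t_c>0$.

\begin{theorem}
If $q$ has a pivot, then for every $r\ge0$ the series $\sum_nS_n(q,r)z^n$ is not rational.
\end{theorem}

\begin{proof}
We may assume $q=\sigma\oplus1\oplus\tau$. Then $\mathcal A(z,t)=1/(1-I(z,t))$, where $I$ counts the nonempty permutations that are not skew sums, by length and number of copies. Since $\mathcal A(z,t_c)$ converges for $z<1/L$, we have $I(1/L,t_c)\le1$. The pattern $q$ itself contributes $z^kt$ to $I$. So for $0<t<t_c$ we have $I(1/L,t)<1$, and $\mathcal A(1/L,t)$ is finite. Hence our series converges at $z=1/L$.

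That is its radius of convergence, because $S_{n+kr}(q,r)\ge S_n(q)$ by \eqref{eq:super}. The coefficients are nonnegative, so the series is bounded on its disk of convergence. A rational function would have a pole on the boundary of that disk.
\end{proof}

Some questions remain open. We do not know whether Theorem \ref{thm:phase} holds for patterns that are neither decomposable nor simple. Nor do we know whether $\Lambda(t)=L+O(t)$ for every pattern, since Lemma \ref{lem:crude} only gives $L+O(\sqrt t)$. Finally, Theorem \ref{thm:main} compares $S_n(q,r)$ with $L^n$ and not with $S_n(q)$. It says nothing about subexponential factors, so it does not settle the question of nonalgebraicity that was left open in \cite{bb}.

\end{document}
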